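# Rectangular Drawings with Prescribed Edge Lengths in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alegría, Da Lozzo, Di Battista, Frati, Grosso and Patrignani recognize the graphs that have a unit-length rectangular drawing in $O(n^3)$ time. We give an optimal $O(n)$-time algorithm. It works for arbitrary prescribed edge lengths and lists all drawings. A graph other than a cycle has at most four such drawings, and this is tight. For rectangular drawings with free edge lengths, we improve their $O(n^2\log^3 n)$ bound to $O(n\log^3 n)$.

## 1. Introduction

A *rectangular drawing* of a graph is a planar drawing in which every edge is a horizontal or vertical segment and every face, including the outer one, is bounded by a rectangle. Given lengths $\ell:E\to\mathbb R_{>0}$, an *$\ell$-drawing* is a rectangular drawing in which each edge $e$ has length $\ell(e)$. We identify two drawings if an isometry maps one to the other and preserves the names of the vertices.

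**Previous results.** The best bounds I know for general inputs are due to Alegría et al. [1].

- The existence of a unit-length rectangular drawing can be decided in $O(n^3)$ time, with or without a prescribed embedding. The time is linear if the drawing of the outer face is given, if the graph is plane with inner faces of size at most six, or if the graph is *flat* (a condition on its SPQR-tree). The problem becomes NP-complete if the outer face need not be a rectangle.
- With free edge lengths and no prescribed embedding, the problem can be decided in $O(n^2\log^3 n)$ time, and in $O(n\log^3 n)$ time for flat graphs. Substituting Karczmarz's later planar flow algorithm [7] lowers the general bound to $O(n^2\log n)$.

For both problems the bottleneck is the class of subdivisions of 3-connected graphs, and [1] asks for faster algorithms on this class.

Linear time is also known for free lengths and maximum degree three [14], and for rectangular duals with prescribed contact lengths and four prescribed outer vertices [13]. Angelini et al. [2] extend the unit-length model to drawings with crossings, but do not improve the general planar bound.

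**New results.** We answer both questions of [1].

**Theorem 1.** Let $G$ be an $n$-vertex planar graph with positive edge lengths $\ell$.

1. In $O(n)$ time one can decide whether $G$ has an $\ell$-drawing. The same holds if a planar or plane embedding is prescribed.
2. If $G$ is not a cycle, it has at most four $\ell$-drawings, and all of them can be constructed in $O(n)$ time.
3. Some graph that is not a cycle has four unit-length drawings.

**Theorem 2.** In $O(n\log^3 n)$ time one can decide whether an $n$-vertex planar graph has a rectangular drawing with free edge lengths, and construct one if it exists.

Both algorithms are deterministic. Theorem 1 counts additions, subtractions and comparisons of lengths at unit cost. For unit lengths it is an ordinary word-RAM bound.

As in [1], we use the fact that a rectangle is determined by its perimeter and one side. The algorithm of [1] tries $O(n^2)$ positions for the outer corners. We show that propagation can start without knowing the corners and has to branch at most twice.

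## 2. Preliminaries

A graph with a rectangular drawing is planar and 2-connected and has maximum degree at most four. We assume these properties, which can be tested in linear time.

Two points of a cycle are *antipodal* if they split it into two paths of equal length. Four distinct vertices of a cycle can be the corners of a rectangle with the given lengths exactly when they form two antipodal pairs. If $G$ is a cycle, a two-pointer scan therefore decides the problem. With free lengths, a cycle is drawable exactly when $n\ge4$. From now on, $G$ is not a cycle.

A *branch vertex* is a vertex of degree at least three. A *thread* is a path between two branch vertices whose interior vertices have degree two. Let $K$ be the multigraph obtained by replacing every thread by an edge. An angle of $\pi$ is called *flat*.

The following facts hold in every rectangular drawing, where $R$ denotes the outer rectangle.

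- The corners of $R$ have degree two. They are the only vertices with an angle larger than $\pi$.
- Every other vertex of degree two has two flat angles, so inner threads are straight.
- An outer branch vertex has degree three, and its two inner angles are right.
- An inner vertex of degree three has one flat and two right angles. A vertex of degree four has four right angles.
- Two inner faces that share an edge intersect in exactly one thread, by convexity.

**Lemma 1.** Let $X$ be a subgraph of $G$ that contains a cycle, and suppose that only two of its vertices, $u$ and $v$, may be incident with edges outside $X$. In every rectangular drawing, some vertex of $X-\{u,v\}$ is a corner of $R$.

*Proof.* The convex hull of $X$ has at least three extreme points, so one of them is a vertex $w\ne u,v$. All edges at $w$ lie in $X$, so $w$ has an angle larger than $\pi$. ∎

## 3. Finding the embedding

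Similar statements are proved in [1] for unit lengths and for free lengths. We give a short proof that covers arbitrary lengths.

**Lemma 2.**

(a) The outer cycle of a rectangular drawing determines its plane embedding up to reflection. The embedding can be computed from the cycle in $O(n)$ time.

(b) In $O(n)$ time one can either reject $(G,\ell)$ or find a cycle that is the outer cycle of every $\ell$-drawing.

(c) If $K$ is not a simple 3-connected graph, one can list in $O(n)$ time at most 16 cycles that include the outer cycle of every rectangular drawing.

*Proof.* Let $C$ be the outer cycle of a rectangular drawing.

(a) Add a vertex $z$ adjacent to all of $C$, obtaining a planar graph $G^+$. Suppose $\{u,v\}$ separates $G^+$. Then $z\notin\{u,v\}$, since $G$ is 2-connected, and the component of $z$ contains $C-\{u,v\}$.

Let $X$ consist of the edges incident with the other components, together with $uv$ if this edge exists. By Lemma 1, $X$ is acyclic, so it is a $u$–$v$ path. Hence $G^+$ is a subdivision of a 3-connected graph. Its embedding is unique up to reflection, and a planarity algorithm finds it.

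(b) Compute the tree of triconnected components of $K$ in linear time [6]. Each node has a skeleton that is a cycle, a bond (at least three parallel edges), or a simple 3-connected graph. Every edge of $K$ is a *real* edge of exactly one skeleton. Each *virtual* edge $uv$ stands for a subgraph $X$ that meets the rest of $K$ only in $u$ and $v$.

Both $X$ and the rest have at least two edges. Since $K$ has minimum degree at least three, both contain cycles. By Lemma 1 both contain edges of $C$. Thus $C$ induces, in every skeleton, a cycle through all the virtual edges. We determine this cycle in each case.

*The skeleton is a cycle.* There is no choice.

*The skeleton is a bond.* Its two vertices lie on $C$ and hence have degree three, so the bond has exactly three edges. The edge missed by $C$ is real and is drawn straight. It is therefore the unique shortest real edge.

*The skeleton is 3-connected.* Replacing each virtual edge by the corresponding subpath of $C$ gives a subdivision of the skeleton inside the drawing. So the induced cycle bounds a face in the unique embedding of the skeleton. If there are at least two virtual edges, at most one face contains them all. If there are none, $C$ is the unique longest face, because a rectangle properly contained in $R$ has smaller perimeter.

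Suppose there is exactly one virtual edge $uv$, standing for $X$. Its two faces give two $u$–$v$ paths of real edges, $Q\subset C$ and $Q'$. Put $Q''=C\cap X$. Each of $u,v$ has degree three and at least two real edges, so it has exactly one edge in $X$. Hence the rest of $X$ attaches to the subdivision only at interior vertices of $Q''$. There are at least two attachment vertices, because $X$ contains a cycle and $G$ is 2-connected.

It follows that $Q'$ and the first and last threads $uu'$ and $v'v$ of $Q''$ lie on one inner face. The four distinct outer branch vertices $u,u',v',v$ are the corners of that face. So $Q'$ is straight and $\ell(Q')<\ell(Q)$. This identifies $Q$.

All these choices take linear time in total. We reject if a choice is impossible or the selected edges do not form a cycle.

(c) Lengths were used only at nodes with at most one virtual edge. If the tree is a single bond, there are at most three candidates. Otherwise each leaf offers at most two choices. By Lemma 1, the real edges of each leaf contain a corner of $R$, so there are at most four leaves. ∎

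## 4. Proof of Theorem 1

By Lemma 2 we may fix the plane embedding. We reject if the candidate cycle cannot bound the outer face or contains a vertex of degree four. For an inner face $f$, let $p(f)$ be half its perimeter. (Doubling all lengths avoids the division.)

### 4.1 The faces at the outer corners

**Lemma 3.** Let $t$ be an outer thread on the inner face $f$. In every $\ell$-drawing, $t$ contains zero, one or two corners of $R$ according as $\ell(t)<p(f)$, $\ell(t)=p(f)$ or $\ell(t)>p(f)$.

*Proof.* The two ends of $t$ are corners of $f$, and $t$ turns exactly at the corners of $R$ that it contains. So $t$ consists of one, two or three whole sides of $f$. ∎

Call $t$ *bent* if $\ell(t)\ge p(f)$. We reject unless the counts in Lemma 3 add up to four. We now know which threads contain the corners of $R$, though not where on those threads the corners lie.

Choose two consecutive corners, on the same thread if possible. Normalize all drawings so that these are the bottom corners of $R$, at height $0$. Let $A$ and $B$ be the inner faces at the bottom-left and bottom-right corners.

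If the two corners lie on one thread, then $A=B$, and the rest of the boundary of this face is its top side.

Otherwise the four corners lie on four different threads. They also lie on four different inner faces, because a face containing two corners of $R$ contains a whole side of $R$, and that side has no branch vertex. In this case the top-right corner $a^*$ of $A$ and the top-left corner $b^*$ of $B$ are inner branch vertices. They may depend on the drawing.

### 4.2 Propagation

From now on, an *angle* is a pair $(v,f)$ of a branch vertex and an incident inner face. A *state* labels some angles right or flat, and records the four corners of some faces, which are called *finished*. A drawing *agrees* with a state if all this information is correct for it.

Given one side of a face, we *finish* the face as follows. Its corners are the ends of that side and their antipodes, and we label all its angles accordingly. We report a contradiction unless the corners are four distinct vertices, each a branch vertex or an outer vertex. Giving an angle two different labels is also a contradiction.

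Initially, all angles at outer vertices and at vertices of degree four are labelled right. If $A=B$, we finish this face. We then apply two rules.

- **Vertex rule.** If an inner vertex of degree three has an angle labelled flat, label the other two right. If it has two angles labelled right, label the third flat.
- **Face rule.** Suppose an unfinished face has a boundary path without bent threads, whose two end angles are labelled right and whose intermediate angles are all labelled flat. Finish the face, using this path as a side.

Every $\ell$-drawing agrees with the initial state, and the rules preserve agreement. A state is *closed* if it has no contradiction and the rules add nothing.

The rules take $O(n)$ time in total, even if further labels are supplied along the way. For each face, keep a cyclic list of its bent threads and its angles not labelled flat. The face rule applies when two neighbours in this list are both labelled right, which can be checked in constant time per new label. Each face is finished once, in time proportional to its size.

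**Lemma 4.** Suppose all inner faces are finished in a closed state. If exactly four vertices of degree two are recorded as corners, then exactly one $\ell$-drawing agrees with the state, and it can be computed in $O(n)$ time. Otherwise none does.

*Proof.* The condition is clearly necessary. Suppose it holds. The recorded corners make each inner face a Euclidean rectangle with the prescribed edge lengths. Glue these rectangles according to the embedding. The result is a disc with angle sum $2\pi$ at every inner vertex. Its boundary angles are $\pi$, except for four angles of $\pi/2$.

The disc is simply connected and locally Euclidean. Laying out the rectangles one after another therefore gives a well-defined, orientation-preserving local isometry into the plane. The boundary maps to a closed polygon whose only turns are four left turns of $\pi/2$. This is a rectangle traversed once.

By the winding number, a generic point has one preimage if it lies inside this rectangle, and none otherwise. The map is open on the interior of the disc, so it sends the interior injectively into the open rectangle. It is therefore an embedding. One traversal of $G$ computes the coordinates, which are forced. ∎

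### 4.3 Where propagation stops

Fix a closed state and a drawing that agrees with it. Geometric terms refer to this drawing.

Suppose $A$ is unfinished. Its *wall* is the boundary path complementary to its bent thread, directed away from the bottom side of $R$. The wall runs up to $a^*$ and then left. Let $a$ be the first branch vertex after the start of the wall such that $(a,A)$ is not labelled flat. Let $y_A$ be the length of the wall up to $a$.

The vertex $a$ comes no later than $a^*$, so it lies on the right side of $A$ at height $y_A$. The angle $(a,A)$ is unlabelled, since otherwise the face rule would apply. In particular, $a$ is an inner vertex of degree three.

If $A$ is finished, put $y_A=\infty$. Define $b$ and $y_B$ symmetrically for $B$, and let $y=\min(y_A,y_B)$. All of these are computed from the state alone.

We use the following observation.

> $(*)$ Let $v$ be a branch vertex. If the angles at $v$ are labelled in all inner faces that extend below $v$, then all angles at $v$ are labelled.

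Only inner vertices of degree three need an argument. If $v$ has a downward edge, two of its faces extend below it. If not, the face below it has a flat angle. In both cases the vertex rule applies.

**Lemma 5.** Every inner face other than $A$ and $B$ whose bottom side is below height $y$ is finished. In particular, if $A$ and $B$ are finished, then all inner faces are finished.

*Proof.* Take a counterexample $g$ with the lowest bottom side. All angles of $A$ and $B$ below height $y$ are labelled. All other faces that extend lower than $g$ are finished. By $(*)$, all angles on the bottom side of $g$ are labelled. This side contains no corner of $R$, so its ends are branch vertices and it contains no bent thread. The face rule applies to $g$, a contradiction. ∎

Now suppose $y<\infty$. By symmetry assume $y=y_A$. Let $aa'$ be the thread of the wall that follows $a$, let $\alpha$ be its length, and let $g$ be the face on its other side.

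We define a vertex $z$ and a length $c$. If $B$ is unfinished and $a=b$, put $z=b$ and $c=0$. Otherwise, walk along the boundary of $g$ from $a$, away from $a'$. Stop at the first branch vertex $z\ne a$ such that $(z,g)$ is not labelled flat, and let $c>0$ be the length of the walk.

**Lemma 6.** If $c>0$, then $g$ is unfinished and the walk runs rightwards along the bottom side of $g$. Moreover, the state has one of two types.

- *Type 1:* $c>0$ and $(z,g)$ is labelled right.
- *Type 2:* $B$ is unfinished, $z=b$, $y_B=y$, and the thread $bb'$ that follows $b$ on the wall of $B$ lies on $g$.

*Proof.* If $c=0$, the thread below $a=b$ separates $A$ from $B$, and $g$ is the third face at this vertex. This is Type 2.

Let $c>0$, and let $f$ be the face across the wall just below $a$. We claim that $(a,f)$ is labelled. If $f\ne B$, this follows from Lemma 5. If $f=B$, then either $B$ is finished or $a$ precedes $b$ on the wall of $B$, because $a\ne b$ and $y\le y_B$. The claim follows.

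Since $(a,A)$ is unlabelled, the vertex rule shows that $(a,f)$ is right and $(a,g)$ is unlabelled. Hence $g$ is unfinished, and an edge leaves $a$ to the right with $g$ above it. The walk follows the bottom side of $g$ and stops no later than its bottom-right corner.

If $(z,g)$ is labelled, we have Type 1. Otherwise, by $(*)$ and Lemma 5, $z$ has an unlabelled angle in $A$ or $B$. It is in $B$, because $z$ lies to the right of $A$. All angles of $B$ below height $y_B$ are labelled, so $y_B=y$.

Thus $b$ is the leftmost point of $B$ at height $y$, and it lies on the walk. The angle $(b,g)$ is not labelled flat, since $(b,B)$ is unlabelled. Hence $z=b$. Two edges at $b$ go left and down, and the third separates $B$ from $g$. This is Type 2. ∎

In Type 2, let $\beta$ be the length of $bb'$. The next lemma is the key step: one comparison either lets propagation continue or locates a corner up to a constant number of choices.

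**Lemma 7.** Every drawing that agrees with the state satisfies the conclusion in the applicable row.

| Case | Type | Condition | Conclusion |
|---|---|---|---|
| 1a | 1 | $p(g)\le c+\alpha$ | $a^*\ne a$ |
| 1b | 1 | $p(g)>c+\alpha$ | $a^*\in\{a,a'\}$ |
| 2a | 2 | $p(g)<c+\alpha+\beta$ | $a^*\ne a$ and $b^*\ne b$ |
| 2b | 2 | $p(g)>c+\alpha+\beta$ | $a^*\in\{a,a'\}$ and $b^*\in\{b,b'\}$ |
| 2c | 2 | $p(g)=c+\alpha+\beta$ | $(a^*=a,\ b^*\ne b)$, or $(a^*\ne a,\ b^*=b)$, or $(a^*=a',\ b^*=b')$ |

*Proof.* Let $h>0$ be the height of $g$. Recall that $A\cap g$ is the thread $aa'$.

If $a^*=a$, this thread runs left along the top of $A$. The top of $A$ reaches the left side of $R$, so $a'$ is the bottom-left corner of $g$.

If $a^*\ne a$, the thread runs upwards and $a$ is the bottom-left corner of $g$. The thread ends where the first of the two rectangles ends. Therefore

$$a^*\ne a\ \Longrightarrow\ h\ge\alpha,\qquad\quad a^*\ne a\text{ and }h>\alpha\ \Longrightarrow\ a^*=a'. \tag{1}$$

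In Type 2 the symmetric statements hold for $b$. Writing $[\cdot]$ for an indicator, we obtain

$$h=\begin{cases}p(g)-c-\alpha[a^*=a]&\text{in Type 1,}\\ p(g)-c-\alpha[a^*=a]-\beta[b^*=b]&\text{in Type 2.}\end{cases}$$

*Case 1a.* If $a^*=a$, then $h\le0$, which is impossible.

*Cases 1b and 2b.* If $a^*\ne a$, then $h>\alpha$, so $a^*=a'$ by (1). In Case 2b the same argument applies to $b$.

*Case 2a.* Suppose $a^*=a$. If $b^*=b$, then $h<0$. If $b^*\ne b$, then $h<\beta$, contradicting (1) for $b$. So $a^*\ne a$, and symmetrically $b^*\ne b$.

*Case 2c.* If both $a^*=a$ and $b^*=b$, then $h=0$. If neither holds, then $h=\alpha+\beta$, and (1) gives $a^*=a'$ and $b^*=b'$. ∎

### 4.4 The algorithm

Apply the rules until the state is closed. If $A$ and $B$ are finished, use Lemmas 5 and 4 to output the agreeing drawing, if there is one. Otherwise compute $g$, $z$ and $c$, and proceed according to Lemma 7.

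- **Cases 1a and 2a (forced step).** Label $(a,A)$ flat. In Case 2a also label $(b,B)$ flat. The rules then finish $g$ or find a contradiction. Repeat.
- **Cases 1b, 2b and 2c (branching step).** Make one copy of the state for each of the two, four or three alternatives, and continue in each copy. Encode $a^*=a$ by labelling $(a,A)$ right, and $a^*\ne a$ by labelling it flat. Encode $a^*=a'$ by labelling $(a,A)$ flat and $(a',A)$ right. Treat $b^*$ likewise.

A branch is abandoned if a contradiction occurs. It is also abandoned if a vertex defined in Section 4.3 does not exist, if the state has neither type, or if a forced step does not newly finish $g$. The same applies if $A$ and $B$ are finished but some other inner face is not. By Section 4.3, no drawing agrees with such a state. Hence the algorithm outputs exactly the $\ell$-drawings.

Every branching alternative finishes at least one of $A$ and $B$. Once one of them is finished, only Type 1 can occur, so at most two leaves lie below that point of the search. The number of leaves is therefore at most

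- $2+2$ if the first branching is in Case 1b,
- $4$ if it is in Case 2b,
- $2+2+1$ if it is in Case 2c.

Consider one root-to-leaf path. The rules take $O(n)$ time. The pointers $a$ and $b$ only move forward. The walk in a forced step is charged to the face $g$ that the step finishes. There are at most two branching steps and one abandoned step, each costing $O(n)$. So the whole algorithm runs in $O(n)$ time.

If an embedding is prescribed, we compare it with each output drawing and its mirror image. This proves part 1 of Theorem 1, and part 2 with five in place of four.

### 4.5 Four drawings

Suppose there are five drawings. Then the corners of $R$ lie on four different threads, the first branching is in Case 2c, and all five leaves yield drawings.

Let $h_A$ and $h_B$ be the heights of $A$ and $B$. They determine the corners of $A$ and $B$, and hence the whole drawing, by Lemmas 5 and 4. The five drawings are:

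- two with $h_A=y$ and $h_B\ge y+\beta$;
- two with $h_B=y$ and $h_A\ge y+\alpha$;
- one with $(h_A,h_B)=(y+\alpha,\,y+\beta)$.

The two drawings in the second group have different values of $h_A$. So the minimum of $h_A$ is attained exactly twice and its maximum exactly once. The same holds for $h_B$.

This conclusion holds whichever side of $R$ is chosen as the bottom. Choose the left side instead. Then $A$ is again one of the two bottom corner faces, and its new height is $p(A)-h_A$. The minimum of this quantity must be attained twice, so the maximum of $h_A$ is attained twice. This contradiction proves part 2.

For part 3, take cycles $v_0\dots v_7$ and $u_0\dots u_{15}$, and add the edges $v_{2i}u_{4i}$ and $v_{2i+1}u_{4i+1}$ for $i=0,1,2,3$. Choose $j\in\{1,2\}$ and $k\in\{3,4\}$. Draw the 8-cycle with unit edges as a rectangle with corners $v_j,v_k,v_{j+4},v_{k+4}$, taking indices modulo 8.

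Each side contains exactly one edge $v_{2i}v_{2i+1}$. Place a unit square outside each of these four edges, and let $R$ be the rectangle enlarged by one unit on every side. The four remaining regions are $1\times2$ rectangles, and they realize the four faces of size six. The four choices of $(j,k)$ give four different unit-length drawings. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

With free lengths, a subdivision of a 3-connected graph can have linearly many candidates for the outer face. We test them all together.

### 5.1 Drawings as assignments

This subsection is the standard angle formulation [15, 11, 1]. Fix a planar embedding, and let $V_3$ be the set of vertices of degree three. For a face $g$, let $d(g)$ be its number of branch vertices minus four. Euler's formula gives

$$\sum_g d(g)=|V_3|-8. \tag{2}$$

Call an integer vector $m$ on the faces *matchable* if some of the vertices of $V_3$ can be assigned, each to one incident face, so that every face $g$ receives exactly $m(g)$ vertices.

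Let $U_f$ be the set of vertices of degree two on a face $f$. For $x\in U_f$, let $g_f(x)$ be the other face at $x$. For $I\subseteq U_f$, put

$$m_{f,I}=d+4\cdot\mathbf 1_f+\sum_{x\in I}\mathbf 1_{g_f(x)}.$$

**Lemma 8.** Let $|I|=4$. There is a rectangular drawing with this embedding, outer face $f$ and outer corners $I$ if and only if $m_{f,I}$ is matchable.

*Proof.* Given a drawing, assign each vertex of $V_3$ to the face containing its flat angle.

Conversely, an assignment for $m_{f,I}$ uses all of $V_3$, by (2). Make the assigned angles flat and all other angles at branch vertices right. Give each $x\in I$ an angle of $3\pi/2$ in $f$ and a right angle in $g_f(x)$. Make all remaining angles flat.

The angles at each vertex sum to $2\pi$. Each inner face has four right angles, $f$ has four angles of $3\pi/2$, and all other angles are flat. By Tamassia's theorem [15], such angles are realized by a planar drawing without bends, which can be computed in linear time. ∎

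A *fixed* outer face $f$ can be tested with one planar flow computation. Check that all its branch vertices have degree three. Give each other vertex of $V_3$ supply one and a unit-capacity arc to each of its faces. Give each face $g\ne f$ net demand $d(g)$, and give $f$ demand four. For each $x\in U_f$, add a unit-capacity arc from $g_f(x)$ to $f$.

Integral feasible flows correspond to the sets $I$ and assignments of Lemma 8. Planar maximum flow with multiple sources and sinks takes $O(n\log^3 n)$ time [3].

With Lemma 2(a) and (c), this proves Theorem 2 unless $K$ is simple and 3-connected.

### 5.2 Three known tools

Let $D$ be a connected plane graph. Each edge gives two opposite *darts*, each with a nonnegative integer capacity. A *flow* is an antisymmetric integer function $\varphi$ on the darts, giving the amount that crosses each dart from its left face to its right face. It *routes* a vector $\sigma$ if the net outflow of each face $F$ is $\sigma(F)$. The vector $\sigma$ is *feasible* if it is routed by a flow with $\varphi\le\mathrm{cap}$.

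**(T1) Duality** [10]. Let $\varphi$ be any flow that routes $\sigma$, possibly violating the capacities. Then $\sigma$ is feasible if and only if $D$ has no negative cycle under the dart lengths $\mathrm{cap}-\varphi$.

**(T2) Recursive divisions** [8]. For a simple plane triangulation $T$ with $N$ vertices, one can compute in linear time a hierarchy of connected subgraphs, called *pieces*, with the following properties.

- There are $O(\log N)$ levels. The top piece is $T$, and each piece above level $0$ is the union of its children.
- Level $i$ has $O(N/2^i)$ pieces, each of size $O(2^i)$.
- Let $\partial P$ be the set of vertices of a piece $P$ that are incident with an edge outside $P$. At level $i$, $\partial P$ has $O(2^{i/2})$ vertices, and they lie on $O(1)$ faces of $P$.

**(T3) Merging distance tables** [4, 12]. Let $H_1,H_2$ be disjoint plane graphs with dart lengths, each with $O(\sqrt r)$ distinguished vertices called *ports*.

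- $H_1$ has no negative cycle and its ports lie on one face. It is given only by the cyclic order of its ports and their pairwise distances.
- $H_2$ is given explicitly, has size $O(r)$, and has its ports on $O(1)$ faces.

Add $O(\sqrt r)$ new vertices, also counted as ports, and $O(\sqrt r)$ edges between ports. In $O(r\log^2 r)$ time one can detect a negative cycle in the resulting graph or compute all distances between its ports.

This is the merging step of Fakcharoenphol and Rao, and we recall how the bound arises. Connected components are treated separately. A negative cycle or a feasible price function for $H_2$ is found by [12]. The port distances of both graphs decompose into Monge matrices ([4, 12]; see also [5, §6.1]). For $H_1$, the decomposition and a feasible price function are read from the table.

Given feasible prices, the Dijkstra implementation of [4] takes $O(\sqrt r\log^2 r)$ time. Running it on $H_1$ and $H_2$ separately, and relaxing the extra edges, performs one Bellman–Ford round. After $O(\sqrt r)$ rounds we have a negative cycle or feasible prices for the union. One more run per port gives the distances.

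### 5.3 Testing many supply vectors at once

The next lemma uses a top-down scheme in the spirit of the single-source all-sinks flow algorithm of Łącki et al. [9]. We need many sources, and each of our queries has several sinks, which may lie far apart around a face.

**Lemma 9.** Let $D$ be a simple 2-connected plane graph with $N$ vertices, bounded degree and dart capacities. Let $\sigma$ be an integer vector on its faces. For each face $f$, let $I_f$ be a set of $O(1)$ vertices on $f$.

For each of some pairs $(f,x)$, with $x$ a vertex on $f$, let $q_{f,x}$ be an integer vector supported on the faces incident with $I_f\cup\{x\}$, such that the entries of $\sigma+q_{f,x}$ sum to zero. Then the feasibility of all the vectors $\sigma+q_{f,x}$ can be decided in $O(N\log^3 N)$ total time.

*Proof.* Insert in each face $f$ a vertex $z_f$ adjacent to all vertices of $f$. Apply (T2) to the resulting triangulation $T$. The new vertices and edges only guide the decomposition. Flows and distances are always taken in $D$.

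Say that a face $f$ of $D$ *touches* a vertex set if the set contains $z_f$ or a vertex of $f$. For a piece $P$, define

$$W_P=V(P)\ \cup\bigcup_{f\text{ touches }V(P)}\bigl(\{z_f\}\cup I_f\bigr),\qquad O_P=D-W_P.$$

The *ports* of $O_P$ are its vertices that have a $D$-neighbour in $W_P$. We need four properties.

1. *$T[W_P]$ is connected, and $W_Q\subseteq W_P$ for each child $Q$ of $P$.* This is immediate from the definition.

2. *$|W_P\setminus V(P)|=O(|\partial P|)$.* Suppose $f$ contributes a vertex outside $P$. If $z_f\in V(P)$, then $z_f\in\partial P$. Otherwise a vertex of $f$ lies in $\partial P$. In both cases $f$ touches $\partial P$, and only $O(|\partial P|)$ faces do so.

3. *$O_P$ has $O(|\partial P|)$ ports, all on one face.* Each port has a $D$-neighbour in $\partial P\cup(W_P\setminus V(P))$, and $D$ has bounded degree. The ports lie on the face of $O_P$ that contains the connected graph $T[W_P]$. Their cyclic order is found in $O(|P|\log N)$ time by walking around a spanning tree of $T[W_P]$.

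4. *Flow can be sent between any two faces that touch $W_P$, in $O(|P|)$ time, without changing the flow on $O_P$.* Follow a path in $T[W_P]$ and turn around each vertex of $D$ on it. Only edges with an end in $W_P$ are crossed. Capacities are ignored here.

Let $k$ be the sum of the entries of $\sigma$. For each piece $P$ choose a face $F_P$ that touches $W_P$. We traverse the hierarchy depth first. On reaching $P$ we have

- a flow $\varphi_P$ that routes $\sigma-k\mathbf 1_{F_P}$, such that $O_P$ has no negative cycle under $\mathrm{cap}-\varphi_P$, and
- the distances in $O_P$ between its ports under these lengths.

The flow is kept in one global array, and changes are undone on return. At the root, $O_P$ is empty and the flow is routed along a spanning tree of the dual graph.

*Passing to a child $Q$.* By property 4, send $k$ units from $F_P$ to $F_Q$ to obtain $\varphi_Q$. The table for $O_P$ stays valid. The graph $O_Q$ consists of

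- $H_1=O_P$;
- $H_2=(P\cap D)-W_Q$;
- $O(|\partial P|)$ further vertices, all in $W_P\setminus V(P)$;
- $O(|\partial P|)$ further edges, each with an end in $\partial P\cup(W_P\setminus V(P))$.

As ports of $H_2$, take its vertices that lie in $\partial P$ or are ports of $O_Q$. The former lie on $O(1)$ faces of $H_2$, by (T2). The latter lie on the face of $H_2$ that contains $T[W_Q]$. Every end of a further edge, and every port of $O_Q$, is a port of $H_1$, a port of $H_2$ or a further vertex. So (T3) either finds a negative cycle in $O_Q$ or computes its table.

*Answering queries.* Consider a query $(f,x)$ with $x\in V(Q)$. Then $I_f\cup\{x\}\subseteq W_Q$. By property 4, some flow routing $\sigma+q_{f,x}$ coincides with $\varphi_Q$ on $O_Q$.

If $O_Q$ has a negative cycle, all these queries are therefore infeasible by (T1), and we do not descend further. Otherwise we continue.

A piece $Q$ at level $0$ has $O(1)$ such queries. For each one, we modify the flow by property 4 and apply (T1), with $O_Q$ replaced by its distance table. The resulting graph has constant size. Every vertex lies in a piece at level $0$, so every query is answered.

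A piece at level $i$ costs $O(2^i\log^2 N)$ time. Each level therefore costs $O(N\log^2 N)$, and the lemma follows. ∎

### 5.4 Choosing the outer face

Let $K$ be simple and 3-connected, so that the planar embedding is unique up to reflection.

Suppose first that $d(g)<0$ for some face $g$. Then $g$ is a triangle of $K$. A matchable vector is nonnegative, so the outer face must be $g$ or one of its three neighbours. We test these four candidates as in Section 5.1.

Now assume $d\ge0$. Use one maximum flow computation [3] to find an assignment for $d$. If there is none, no $m_{f,I}$ is matchable and we reject. Otherwise, by (2), the set $Z\subseteq V_3$ of unassigned vertices has exactly eight elements. We use two facts about bipartite matchings.

**(M1)** *A vector $m\ge d$ is matchable if and only if, for some $Z'\subseteq Z$ of size $\sum_g(m(g)-d(g))$, it has an assignment that uses exactly the vertices $(V_3\setminus Z)\cup Z'$.*

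Indeed, the assignment for $d$ can be extended by augmenting paths, and augmentation never frees an assigned vertex.

**(M2)** *If $m_{f,I}$ and $m_{f,J}$ are matchable and $|I|<|J|$, then $m_{f,I\cup\{x\}}$ is matchable for some $x\in J\setminus I$.*

To see this, create one element for each unit of $d+4\cdot\mathbf 1_f$, and one element belonging to the face $g_f(x)$ for each $x\in U_f$. Join each element to the vertices of $V_3$ on its face. Then (M2) is the exchange axiom of the resulting transversal matroid.

We choose corners greedily, for all faces in parallel. Start with $I_f=\emptyset$ for every face $f$. In phase $j=1,2,3,4$, test whether $m_{f,I_f\cup\{x\}}$ is matchable, for every surviving face $f$ and every $x\in U_f\setminus I_f$. If some $x$ succeeds, add one such $x$ to $I_f$. Otherwise discard $f$.

By (M2) and Lemma 8, a face survives all four phases exactly when it is the outer face of some rectangular drawing.

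It remains to implement phase $j$. Form $D$ from $G$ by replacing each $v\in V_3$ with a small triangular face $F_v$. This graph is simple and 2-connected, and has $O(n)$ vertices and maximum degree at most four. Give capacity one to each crossing from $F_v$ into a neighbouring face, and capacity zero to all other crossings.

For each $Z'\subseteq Z$ of size $4+j$, define $\sigma$ as follows. Put $\sigma(F_v)=1$ for $v\in(V_3\setminus Z)\cup Z'$, and $\sigma(F_v)=0$ for the other vertices of $V_3$. Put $\sigma(g)=-d(g)$ for the original faces $g$. The queries are

$$q_{f,x}=d-m_{f,I_f\cup\{x\}},$$

extended by zero on the triangles $F_v$.

Each $q_{f,x}$ is supported on faces incident with $I_f\cup\{x\}$, and the entries of $\sigma+q_{f,x}$ sum to zero. This vector is feasible exactly when $m_{f,I_f\cup\{x\}}$ has an assignment using the vertices $(V_3\setminus Z)\cup Z'$. By (M1), one application of Lemma 9 for each $Z'$ performs all tests of the phase.

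The four phases use $\binom85+\binom86+\binom87+\binom88=93$ applications of Lemma 9, so they take $O(n\log^3 n)$ time. If a face survives, Section 5.1 constructs a drawing within the same bound. This proves Theorem 2. ∎
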